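# Rotating Black Holes Embedded in a Dust-filled Universe with a Cosmological Constant

Claude

*Autonomous unpublished manuscript*

## Abstract

Solutions of the full Einstein equations with dust and $\Lambda>0$ are constructed that describe any finite number of rotating black holes in an expanding universe, for the three types of spatial curvature. The spacetime is exactly Kerr–de Sitter near each hole and exactly Friedmann outside a prescribed region of arbitrary shape. It is smooth, exists for all future times, and has no shell-crossings. The construction extends the mass function to future conformal infinity. For solutions that keep the Friedmann conformal boundary, a necessary and sufficient condition for the embedding is found. For one hole in a ball, it is a sharp mass–spin inequality that generalizes the Einstein–Straus condition. The dust can always be taken irrotational. Slowly rotating solutions are continued to early times.

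## 1. Introduction

A model of a cosmological black hole should have a regular event horizon, a physical source, and a Friedmann geometry far from the hole. It should also let the hole rotate, as astrophysical black holes do. To our knowledge, these requirements have not been met together for pressureless dust.

The solution of McVittie (1933) needs an inhomogeneous pressure. A rotating version has been proposed (Peña Peña 2026), but it reduces to the McVittie metric at zero spin, so it is not a dust model.

The model of Einstein & Straus (1945), extended to $\Lambda\neq0$ by Stuchlík (1984) among others, does use dust, but it is rigid. The only stationary axisymmetric vacuum region that can be matched to a nonstatic Friedmann universe, preserving the axial symmetry, is a spherical piece of the Schwarzschild spacetime (Nolan & Vera 2005; see the review by Mars et al. 2013). Rotating vacuoles have been studied perturbatively (Doležel et al. 2000; Mars et al. 2008).

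The Lemaître–Tolman–Bondi (LTB) models are more flexible (Krasiński & Hellaby 2004; Firouzjaee & Mansouri 2010; Gao et al. 2011). Kopteva et al. (2018) added the Schwarzschild and Friedmann mass functions and obtained, for $\Lambda=0$ and each spatial curvature, a solution with both limits and without shell-crossings. That solution contains one nonrotating object. In its flat and open versions, moreover, the outgoing radial light rays expand everywhere, so the central T region is of the white hole type.

For $\Lambda>0$ one can prescribe data at future infinity instead. Hintz (2021) glued Kerr–de Sitter black holes into de Sitter space in this way. His solutions are vacuum, and the masses and spins must obey balance conditions. Friedrich (2017) solved the asymptotic Cauchy problem for dust, and Beheshti et al. (2022) applied it to dust balls.

In this paper we combine Hintz's gluing scheme with Friedrich's theorem and put rotating holes into an exact Friedmann universe. A smooth layer of moving dust avoids the rigidity theorems and removes the balance conditions. Our main result determines exactly when such a layer exists (Theorem 1). For a hole of mass $M$ and angular momentum $J$ at the center of a ball of Friedmann mass $M_F$, the condition is

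$$M_Fc^2>Mc^2+H|J|\,\frac{\sqrt{1-\beta^2}}{\beta}. \tag{1}$$

Here $H=c\sqrt{\Lambda/3}$, and $\beta\le1$ is a dimensionless bound on the peculiar momentum of the dust. For $\beta>1$ there is no restriction. The method needs $\Lambda>0$, and it gives the metric in the layer by an existence theorem rather than in closed form.

Section 2 introduces the mass function at infinity. Section 3 constructs the solutions and derives (1). Section 4 describes their causal structure. Section 5 gives explicit data and treats early times, and Section 6 concludes.

## 2. Mass Function at Infinity

We use the signature $(-+++)$ and units with $c=8\pi G=H=1$. The field equations are

$$G_{\mu\nu}+3g_{\mu\nu}=\varepsilon\,u_\mu u_\nu,\qquad \varepsilon\ge0, \tag{2}$$

where $u$ is a unit geodesic field. In vacuum regions $u$ is only auxiliary.

We consider solutions with a smooth future conformal boundary $\mathcal I=\{\Omega=0\}$, to which $\Omega^2g$, $\Omega^{-1}u^\mu$ and $\Omega^{-3}\varepsilon$ extend smoothly. Four fields are induced on $\mathcal I$:

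1. the Riemannian metric $h$, induced by $\Omega^2g$;
2. the density $\rho=\lim\Omega^{-3}\varepsilon$;
3. the peculiar momentum $v$, which is the limit of the 1-form $u_\mu dx^\mu$ pulled back to the surfaces $\Omega=\mathrm{const}$;
4. the trace-free tidal tensor $w_{ab}=\lim\Omega^{-1}C_{a\mu b\nu}u^\mu u^\nu$.

At late times the speed of the dust relative to the surfaces $\Omega=\mathrm{const}$ is asymptotic to $\Omega|v|$. We combine $\rho$ and $w$ into $\Pi=\frac13\rho h-w$. Under $\Omega\to\omega\Omega$, the data become $(\omega^2h,\ \omega^{-1}\Pi,\ v-d\ln\omega)$.

Two published results will be used.

**(F)** (Friedrich 2017, Theorem 1.1 and Lemma 6.1; see also Beheshti et al. 2022.) *The data of such a solution satisfy*

$$\operatorname{tr}\Pi=\rho\ge0,\qquad \operatorname{div}\Pi=\rho\,v. \tag{3}$$

*Conversely, all smooth $(h,\Pi,v)$ obeying (3) are the data of a smooth solution of (2) in a neighborhood of $\mathcal I$, unique up to isometry.*

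Friedrich writes $f$ for $v$ and states (3) as $D^aw_{ab}=\frac13D_b\rho-\rho f_b$. He takes $\mathcal I$ compact, but his evolution system is symmetric hyperbolic and regular at $\Omega=0$. Existence, uniqueness and continuous dependence are therefore local on $\mathcal I$. Over an open set where $\rho=0$, the metric is determined by $(h,\Pi)$ alone (Friedrich 1986).

**(D)** (Delay 2012; used for the vacuum problem by Hintz 2021.) *Let $O$ be a smooth, connected, relatively compact domain in a Riemannian 3-manifold, and let $\alpha$ be a smooth 1-form with compact support in $O$. If $\int\alpha(X)=0$ for all conformal Killing fields $X$ on $O$, then $\alpha=\operatorname{div}W$ for a smooth, symmetric, trace-free tensor $W$ supported in $\overline O$.*

Let us find the data of the two solutions to be joined. The Friedmann universe is

$$g=-dt^2+A^2(t)\,h,\qquad h=dR^2+s^2(R)\,d\sigma^2,\qquad \dot A^2=A^2-k+\frac{a_0}{A}. \tag{4}$$

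Here $d\sigma^2=d\theta^2+\sin^2\theta\,d\varphi^2$, $a_0>0$, $\varepsilon=3a_0/A^3$, and $s=R,\ \sin R,\ \sinh R$ for $k=0,\ 1,\ -1$. We take a branch that expands forever. With $\Omega=1/A$, its data on the space $(\mathcal S,h)$ of constant curvature are $\Pi=a_0h$ and $v=0$. From now on, $h$ denotes this metric.

The Kerr–de Sitter metric is

$$g=-\frac{\Delta}{\Sigma}\lambda^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Delta_\vartheta}d\vartheta^2+\frac{\Delta_\vartheta\sin^2\vartheta}{\Sigma}\Big(a\,d\tau-\frac{r^2+a^2}{\Xi}d\phi\Big)^2, \tag{5}$$

where

$$\lambda=d\tau-\frac{a\sin^2\vartheta}{\Xi}d\phi,\qquad \Delta=(r^2+a^2)(1-r^2)-r_gr,$$

$$\Sigma=r^2+a^2\cos^2\vartheta,\qquad\Delta_\vartheta=1+a^2\cos^2\vartheta,\qquad\Xi=1+a^2.$$

We assume that the hole is subextremal. This means that $r_g>0$ and that $\Delta$ has three distinct roots $0\le r_-<r_+<r_c$.

With $\Omega=1/r$, the boundary metric is $h_K=\lambda^2+d\vartheta^2/\Delta_\vartheta+\Delta_\vartheta\sin^2\vartheta\,d\phi^2/\Xi^2$. The Weyl tensor has type D, with $\Psi_2=-\frac12r_g(r-ia\cos\vartheta)^{-3}$ and principal plane spanned by $dr$ and $\lambda$. Hence $\Pi=\frac12r_g(3\lambda^2-h_K)$. The substitution

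$$\frac{dR}{s}=-d\tau,\qquad\tan\theta=\frac{\tan\vartheta}{\sqrt\Xi},\qquad\varphi=\phi-a\tau$$

gives $h_K=h/|\xi|^2$, where

$$\xi=-\partial_\tau=s\,\partial_R+a\,\partial_\varphi,\qquad|\xi|=sN,\qquad N^2=1+a^2\sin^2\theta.$$

In the Friedmann conformal frame the hole is therefore represented by

$$\Pi_{r_g,a}=\frac{r_g}{2}\,\frac{3\,\xi\otimes\xi-|\xi|^2h}{|\xi|^5}. \tag{6}$$

This form is known (Mars et al. 2017). The tensor (6) is trace-free and divergence-free, and the end $\tau\to+\infty$ is the puncture $R=0$. By a *hole at $p$* we mean the image of (6) under a local conformal map that sends the origin to $p$. The map fixes the position, velocity and spin axis of the hole.

Let $\mathfrak c$ be the ten-dimensional space of conformal Killing fields of $\mathcal S$. By Liouville's theorem, it contains all such fields on any connected open subset. For $X\in\mathfrak c$ and a closed surface $B$ with outward normal $n$, define

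$$m_X(B)=\frac1{4\pi}\oint_B\Pi(X,n).$$

Since $D_{(a}X_{b)}=\frac13h_{ab}\operatorname{div}X$, Equation (3) gives, for any compact region $U$,

$$m_X(\partial U)=\frac1{4\pi}\int_U\rho\,\Big(v(X)+\frac13\operatorname{div}X\Big). \tag{7}$$

This extends the mass function beyond spherical symmetry. Indeed, the field $X_0=s\,\partial_R$ has $\operatorname{div}X_0=3s'$. For spherical data with $v=0$, Equation (7) then becomes the LTB relation $m'=\rho s^2s'$, and the Friedmann value is $m_{X_0}=a_0s^3$.

For the hole (6) we use the spherical averages

$$\langle N^{-3}\rangle=\frac1\Xi,\qquad\langle N^{-5}\rangle=\frac{3+a^2}{3\Xi^2},\qquad\langle N^{-5}\sin^2\theta\rangle=\frac{2}{3\Xi^2}.$$

They give

$$\mu\equiv m_{X_0}=\frac{r_g}2\langle3N^{-5}-N^{-3}\rangle=\frac{r_g}{\Xi^2},\qquad j\equiv m_{\partial_\varphi}=\frac{3r_ga}2\langle N^{-5}\sin^2\theta\rangle=\frac{r_ga}{\Xi^2}. \tag{8}$$

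These are the standard charges $2GM$ and $2GJ$, up to the sign convention for $J$ (Ashtekar et al. 2015).

## 3. Construction of Solution and Mass–Spin Condition

Let $D\subset\mathcal S$ be a bounded connected domain with smooth nonempty boundary. Let $\Pi_i$ be finitely many holes at distinct points $p_i\in D$, and let $V>0$.

An *embedding with momentum bound $V$* is a solution of (2) with conformal boundary $(\mathcal S\setminus\{p_i\},h)$ such that:

1. $\Pi=a_0h$ and $v=0$ on a neighborhood of $\mathcal S\setminus D$;
2. $\Pi=\Pi_i$ near each $p_i$;
3. $|v|<V$ wherever $\rho>0$.

By the local uniqueness in (F), the first two conditions say that the spacetime is exactly Friedmann, or exactly Kerr–de Sitter, near these parts of $\mathcal I$.

Let $Q_i(X)$ be the value of $m_X$ on a small sphere around $p_i$, and put

$$Q(X)=\frac{a_0}{4\pi}\int_D\operatorname{div}X-\sum_iQ_i(X).$$

For any embedding, Equation (7) becomes

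$$4\pi Q(X)=\int_D\rho\,\Big(v(X)+\frac13\operatorname{div}X\Big),\qquad X\in\mathfrak c. \tag{9}$$

We also introduce the closed convex cone

$$\mathcal A=\{X\in\mathfrak c:\ \operatorname{div}X\ge3V|X|\ \text{on }D\}.$$

**Theorem 1.** *An embedding with momentum bound $V$ exists if and only if*

$$Q(X)>0\quad\text{for every nonzero }X\in\mathcal A. \tag{10}$$

*When it exists, it can be chosen with irrotational dust, and with $\rho>0$ outside arbitrarily small balls around the $p_i$.*

*Proof.* For $X\in\mathcal A$, the integrand in (9) is at least $\rho(V-|v|)|X|\ge0$. Near $\partial D$ we have $\rho>0$, and a nonzero $X$ cannot vanish on an open set. So (10) is necessary. We prove sufficiency in four steps.

*Step 1: point particles.* For $x\in D\setminus\{p_i\}$ and a covector $\nu$ at $x$ with $|\nu|<V$, define $e_{x,\nu}\in\mathfrak c^*$ by

$$e_{x,\nu}(X)=\nu(X(x))+\frac13\operatorname{div}X(x).$$

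Let $\mathcal C$ be the convex cone of finite nonnegative combinations of these functionals. Minimizing over $\nu$ shows that the dual cone of $\mathcal C$ is $\mathcal A$. By the bipolar theorem, $\overline{\mathcal C}$ consists of the functionals that are nonnegative on $\mathcal A$.

By compactness of the unit sphere in $\mathcal A$, condition (10) places $Q$ in the interior of $\overline{\mathcal C}$. Since $\mathcal C$ is convex, this is also the interior of $\mathcal C$. Take a simplex in $\mathcal C$ that contains $4\pi Q$ in its interior, and expand its vertices. This gives

$$4\pi Q=\sum_{l=1}^nc_l\,e_{x_l,\nu_l},\qquad c_l>0, \tag{11}$$

where the $e_{x_l,\nu_l}$ span $\mathfrak c^*$.

Such a representation survives small changes of $Q$ and of the $n$ functionals: choose a basis among the functionals and readjust its ten coefficients. In particular, we may assume that the $x_l$ are distinct.

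*Step 2: the velocity.* Choose disjoint small balls around the $x_l$ inside $D\setminus\{p_i\}$, with normal coordinates $z$ in each. Put

$$\psi=\epsilon\,\chi_l(z)\sin(\nu_l\cdot z/\epsilon)$$

in these balls, and $\psi=0$ elsewhere. Here $0\le\chi_l\le1$ is a cutoff equal to 1 near $z=0$. Taking first the balls and then $\epsilon$ small, we obtain a smooth field $v=d\psi$ with $v(x_l)=\nu_l$ and $|v|<V$.

*Step 3: the density.* Let $\eta_l\ge0$ be smooth functions of unit integral, concentrated near the $x_l$. Let $\rho_0\ge0$ be smooth, equal to $3a_0$ near $\mathcal S\setminus D$, and zero precisely on small closed balls around the $p_i$. We can make $\int_D\rho_0$ as small as we wish.

The functionals $X\mapsto\int\eta_l\,(v(X)+\frac13\operatorname{div}X)$ are then close to $e_{x_l,\nu_l}$, and the corresponding functional of $\rho_0$ is small. By the stability of (11), there are $\tilde c_l>0$ such that

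$$\rho=\rho_0+\sum_l\tilde c_l\eta_l$$

satisfies (9) exactly.

*Step 4: the tidal tensor.* Put $\tilde\Pi=\frac13\rho h+\sum_i\kappa_i\Pi_i$, where $\kappa_i$ is a cutoff of small support equal to 1 near $p_i$. The 1-form $\alpha=\rho v-\operatorname{div}\tilde\Pi$ has compact support in $D\setminus\{p_i\}$. Integration by parts gives, for every $X\in\mathfrak c$,

$$\int\alpha(X)=\int_D\rho\,\Big(v(X)+\frac13\operatorname{div}X\Big)-4\pi Q(X)=0.$$

Apply (D) on a connected domain $O$ that contains the support of $\alpha$ and has its closure in $D\setminus\{p_i\}$. The tensor $\Pi=\tilde\Pi+W$ satisfies (3), and (F) yields the embedding.

Finally, let $u^\flat=u_\mu dx^\mu$. The closed 2-form $du^\flat$ annihilates the unit geodesic field $u$, so it is constant along the flow. Its limit on $\mathcal I$ is $dv=0$. Hence the dust is irrotational. ∎

Two consequences follow because $\mathfrak c$ is finite-dimensional.

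1. **Any holes fit in any domain.** There is a constant $C$ with $\max_D|\operatorname{div}X|\le C\max_D|X|$. For $3V>C$ we have $\mathcal A=\{0\}$, and (10) imposes nothing.

2. **Light holes fit with arbitrarily slow dust.** On $\mathcal A$ we have $\int_D\operatorname{div}X\ge3V\int_D|X|$. For fixed placements and bounded spins, $Q_i=O(r_{g,i})$. Thus (10) holds for any given $V>0$ when the masses are small enough.

In both cases no relation among the holes is needed. In vacuum on $S^3$, by contrast, (7) forces $\sum_iQ_i=0$, which is Hintz's balance condition. Domains with disjoint closures can be filled independently, so one also obtains rotating "Swiss cheese" universes.

We now evaluate (10) in the Einstein–Straus geometry.

**Theorem 2.** *Let $D$ be the ball $R<R_b$, with $R_b<\pi/2$ if $k=1$, and let it contain the single hole (6) at its center. Put $\beta=Vs(R_b)/s'(R_b)$. If $\beta>1$, an embedding always exists. If $\beta\le1$, it exists if and only if*

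$$a_0s^3(R_b)>\mu+|j|\,\frac{\sqrt{1-\beta^2}}{\beta}. \tag{12}$$

*Proof.* Rotations about the spin axis and reflection in the equatorial plane preserve $\mathcal A$ and $Q$. Average a nonzero $X\in\mathcal A$ over this group. The average $\bar X$ lies in $\mathcal A$ and has the same value of $Q$. It is nonzero because $\int_D\operatorname{div}\bar X=\int_D\operatorname{div}X>0$. So it suffices to test (10) on invariant fields.

Under $O(3)$, the space $\mathfrak c$ splits into $X_0$, the rotations, and two polar vectors. The invariant fields are therefore $\bar X=\gamma_0X_0+\gamma_1\partial_\varphi$. Such a field belongs to $\mathcal A$ when

$$\gamma_0s'\ge Vs\sqrt{\gamma_0^2+\gamma_1^2\sin^2\theta}\quad\text{on }D.$$

As $s/s'$ is increasing, this is equivalent to $\gamma_0\ge\beta\sqrt{\gamma_0^2+\gamma_1^2}$.

For $\beta>1$ there is no nonzero solution. For $\beta\le1$, the nonzero solutions have $\gamma_0>0$ and $|\gamma_1|\le\gamma_0\sqrt{1-\beta^2}/\beta$. By (8),

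$$Q(\bar X)=\gamma_0\big(a_0s^3(R_b)-\mu\big)-\gamma_1j.$$

Minimizing over $\gamma_1$ gives (12). ∎

In ordinary units, (12) is the inequality (1). The parameter $\beta$ takes the following values.

1. For a flat space: $\beta=VR_b$.
2. For a closed space: $\beta=V\tan R_b$.
3. For an open space: $\beta=V\tanh R_b$.

In the flat case, $\beta$ bounds the late-time product of the peculiar speed and the proper radius of the ball, in units of $c^2/H$. For $j=0$, the boundary case of (12) is the Einstein–Straus condition $M_F=M$, which is attained with a discontinuous density.

The spin term has a simple origin. Equation (9) with $X=\partial_\varphi$ reads

$$\int_D\rho\,v_\varphi=-4\pi j. \tag{13}$$

The layer must counter-rotate, and slow dust needs a large mass to carry the required angular momentum. The right side of (12) accordingly diverges as $\beta\to0$ unless $j=0$. This is a quantitative counterpart of the Nolan–Vera theorem.

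Equation (13) also shows why Step 2 breaks the axial symmetry. Suppose that $v$ is axisymmetric and closed, and that the dust region is connected. Then $v_\varphi$ is constant in the dust and vanishes outside $D$, so $j=0$. A connected irrotational dust flow around a spinning hole is thus possible only without axial symmetry.

## 4. Properties of Solution and Causal Structure of Spacetime

So far the solution is known near $\mathcal I$. We now attach the horizons and the interiors of the holes, following the idea of Hintz (2021).

For the metric (5) with $r>r_-$, put

$$y=\frac{\Delta}{r^2+a^2}<1,\qquad\kappa=\frac{1+a^2}{1+a^2+r^2},\qquad\zeta=\varsigma(r)\sqrt{1-\kappa y}.$$

Here $\varsigma$ is a smooth function that passes from $-1$ to $1$ within a compact subinterval of $(r_+,r_c)$, with $|\varsigma|\le1$. Define new coordinates by

$$d\tau_*=d\tau-\frac{\zeta}{y}\,dr,\qquad d\phi_*=d\phi-\frac{a\Xi\zeta}{\Delta}\,dr.$$

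With $P=(r^2+a^2)\partial_{\tau_*}+a\Xi\,\partial_{\phi_*}$, the inverse metric becomes

$$\Sigma g^{-1}=\Delta\,\partial_r^2-2\zeta\,\partial_rP-\frac{1-\zeta^2}{\Delta}P^2+\Delta_\vartheta\partial_\vartheta^2+\frac{(a\sin^2\vartheta\,\partial_{\tau_*}+\Xi\,\partial_{\phi_*})^2}{\Delta_\vartheta\sin^2\vartheta}. \tag{14}$$

It is smooth and nondegenerate at $r_+$ and $r_c$. Since $(1-\zeta^2)/y\ge\kappa$, we have

$$\Sigma g^{-1}(d\tau_*,d\tau_*)\le-\kappa(r^2+a^2)+a^2<0.$$

Thus $\tau_*$ is a time function, and $K=\{\tau_*>c_0,\ r>r_-\}$ is a future set for any $c_0$. Also, $\zeta/y=O(r^{-2})$, so $\tau-\tau_*$ is bounded at large $r$.

**Theorem 3.** *Every embedding, restricted to a suitable neighborhood of $\mathcal I$, extends to a smooth solution $\mathcal M$ of (2) with the following properties.*

1. *It is exactly Friedmann over $\mathcal S\setminus D$, and it contains disjoint Kerr–de Sitter regions $K_i$ with the prescribed parameters.*
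2. *The dust world lines are future complete and never cross, and $\varepsilon=O(\Omega^3)$.*
3. *Every future-inextendible causal curve either ends on $\mathcal I$ or eventually stays in one of the $K_i$.*
4. *The events from which no signal reaches $\mathcal I$ are exactly those with $r\le r_+$ in the $K_i$.*

*Proof.* Remove from $\overline D$ small neighborhoods of the $p_i$ of the form $\{\tau>\tau_1\}$, chosen so that the data are Kerr–de Sitter near their boundaries. The remaining set is compact.

Using a partition of unity, choose $\Omega$ equal to $1/A$ near $\partial D$ and to $1/r$ near the inner boundaries. For small $\delta$, the slab $0<\Omega<\delta$ over the compact set is smooth, and $d\Omega$ is timelike in it. By local uniqueness, its outer collar is Friedmann and its inner collars are Kerr–de Sitter.

Continue the slab outward by the Friedmann region $A>1/\delta$, and inward by the regions $\{r>1/\delta,\ \tau\ge\tau_1\}$. Choose $c_0$ so large that $K_i\cap\{r\ge1/\delta\}$ lies in $\{\tau>\tau_1+1\}$, and add $K_i$. Near each hole the union is an open subset of the chart (14). We thus obtain a smooth Hausdorff spacetime with property 1.

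The dust is confined to the slab. Its rescaled flow is a smooth congruence up to $\mathcal I$, and its proper time grows like $-\ln\Omega$. This gives property 2.

A causal curve that enters a $K_i$ cannot leave it. A curve that never enters one stays in the slab, where $\Omega$ decreases along it, and it stays away from the punctures because $\tau-\tau_*$ is bounded. Over $D$ it is then confined to a compact part of the conformal completion, and outside $D$ the metric is (4). It must therefore end on $\mathcal I$, which proves property 3.

For $r_-<r\le r_+$, the covector $dr$ is causal and $g^{-1}(dr,d\tau_*)>0$. So $r$ cannot increase along a future causal curve there. For $r>r_+$, the principal null field

$$\partial_r+\frac{1-\zeta}{\Delta}P$$

is smooth and future-directed, and its integral curves reach $r=\infty$ at finite $\tau_*$. A causal curve from the slab either reaches $\mathcal I$ or enters some $K_i$ with $r>r_c$, from where a signal reaches $\mathcal I$. This proves property 4. ∎

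Each hole thus consists of a contracting T region $r_-<r<r_+$, surrounded by the R region $r_+<r<r_c$ and by an expanding T region that joins the dust. The surface $r=r_+$ is a true event horizon. Its area is constant, although the universe around it expands.

## 5. Explicit Data and Continuation to Early Times

For one centered hole, suitable data can be written in closed form. Let $R_*$ be the Einstein–Straus radius, defined by $a_0s^3(R_*)=r_g$. Choose $0<R_1<R_*<R_2$, with $R_2<\pi/2$ if $k=1$.

Regard $\ln\max(r_g,a_0s^3)$ as a function of $\ln s^3$, and smooth its corner convexly. This gives a mass function $m(R)$ with the following properties:

1. $m=r_g$ for $R\le R_1$, and $m=a_0s^3$ for $R\ge R_2$;
2. $m'>0$ on $(R_1,R_2]$;
3. $q=m/s^3$ is nonincreasing.

Let $\chi(R)$ decrease from 1 to 0 within a compact subinterval of $(R_1,R_2)$, and put

$$\Pi=\frac{m}{s^3}\,dR^2+\Big(\frac{m'}{2s^2s'}-\frac{m}{2s^3}\Big)s^2d\sigma^2+\chi\,(\Pi_{r_g,a}-\Pi_{r_g,0}). \tag{15}$$

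The first two terms together are divergence-free, because $(s^2\Pi_{RR})'=2ss'\Pi_\perp$ for them, where $\Pi_\perp$ is the coefficient of $s^2d\sigma^2$. The last term is trace-free, and its divergence comes only from $\chi'$. Hence (3) holds with $v_\theta=0$ and

$$\rho=\frac{m'}{s^2s'},\qquad v_R=\frac{r_g\chi'}{2\rho s^3}\Big(\frac3{N^5}-\frac1{N^3}-2\Big),\qquad v_\varphi=\frac{3r_ga\,\chi'\sin^2\theta}{2\rho s^2N^5}. \tag{16}$$

These data are smooth, since $\rho>0$ on the support of $\chi'$. They are Kerr–de Sitter for $R\le R_1$ and Friedmann for $R\ge R_2$. Theorem 3 applies to them for every subextremal spin.

To discuss early times, assume $r_g<2/(3\sqrt3)$. If $k=1$, assume also $a_0>2/(3\sqrt3)$, so that the background has a Big Bang. For $a=0$ the solution is the LTB metric

$$g=-dt^2+\frac{r'^2}{s'^2}dR^2+r^2d\sigma^2,\qquad r=s\,b,\qquad\dot b^2=b^2-k+\frac qb,$$

where $b(t,R)$ is given by

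$$t=\ln b-\int_b^\infty\Big[\Big(x^2-k+\frac qx\Big)^{-1/2}-\frac1x\Big]dx. \tag{17}$$

Indeed, $be^{-t}\to1$. With $\Omega=e^{-t}$, the boundary metric is $h$, we have $v=0$, and the mass function is $m$. These are the data (15) for $a=0$.

The right side of (17) increases with both $b$ and $q$. Hence $\partial b/\partial q<0$ at fixed $t$, and

$$\frac{r'}{s'}=b+\frac{s\,q'}{s'}\,\frac{\partial b}{\partial q}\ge b>0.$$

So the spherical solution has no shell-crossings at any time after the Big Bang.

Let $t_1$ be the time at which the innermost shell $R_1$ emerges from the white hole horizon $r=r_+$, and let

$$\mathcal O=\{R\ge R_1,\ t>t_1\}\cup\{R<R_1,\ r>r_+\}.$$

By (17), $t_1$ tends to the Friedmann Big Bang time when $r_g\to0$ and $R_1/R_*\to1$. For a small hole with a thin layer, $\mathcal O$ thus covers almost all of cosmic history.

**Theorem 4.** *Let $\mathcal K\subset\mathcal O$ be compact. For all sufficiently small $|a|$, the solution with data (15) extends to the past over $\mathcal K$. It is smooth and free of shell-crossings from $\mathcal K$ to $\mathcal I$, and it converges smoothly on $\mathcal K$ to the LTB solution as $a\to0$.*

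*Proof.* Fix a radius $r_1\in(0,r_+)$ for the nonrotating hole. Consider the boundary of the future set

$$\{\Omega<\delta\}\cup\{\tau_*>c_0\}\cup\{r<r_1\},$$

where the last two sets refer to the chart (14). Take $\delta$ small and $c_0$ large, so that $\mathcal K$ lies to its past. The three pieces of the boundary are level sets of time functions with the same orientation. Its corners can therefore be rounded off to give a smooth spacelike hypersurface $\mathcal H$.

For small $|a|$, the constants $\delta$ and $c_0$ can be chosen independently of $a$. The Cauchy data on $\mathcal H$ then converge smoothly, on compact sets, to the spherical data as $a\to0$. In the slab this follows from the continuous dependence in (F). Elsewhere it follows from (4) and (14).

Next we show that, for $a=0$, every future-inextendible causal curve from a point of $\mathcal O$ below $\mathcal H$ meets $\mathcal H$. Such a curve cannot reenter the white hole, and there are two cases.

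1. It returns to $R\ge R_1$ at arbitrarily late parameter values. Then $t$ is unbounded along it, since otherwise it would have an endpoint. So it reaches arbitrarily small $\Omega$.
2. It eventually stays in the vacuum part of the chart (14). Then either $\tau_*\to\infty$, or $r$ leaves every compact subset of $(0,\infty)$.

In both cases it crosses $\mathcal H$. Thus $\mathcal K$ lies in the interior of the past Cauchy development of $\mathcal H$, and $J^+(\mathcal K)\cap J^-(\mathcal H)$ is compact.

On a neighborhood of this set we apply Cauchy stability (Hawking & Ellis 1973, Section 7.6) to the Einstein–dust system, which is well posed in wave gauge (Fourès-Bruhat 1958). The field $u$ is needed only near the dust, where the LTB congruence is regular. Elsewhere the vacuum equations are used.

For small $|a|$, the solution therefore exists on this set and is smoothly close to the spherical one. Its dust flow remains a regular congruence. To the future of $\mathcal H$, Theorem 3 applies. ∎

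## 6. Conclusions

We have constructed dust universes with $\Lambda>0$, of each spatial curvature, that contain any finite number of exact Kerr–de Sitter black holes with arbitrary subextremal parameters. Outside a prescribed domain they are exactly Friedmann. They have true event horizons, and their dust flow is regular for all future times.

The mass function at infinity reduces the existence problem to a question about a convex cone in ten dimensions. This gives the criterion (10) for any shape of the domain and any arrangement of the holes, and the sharp inequality (1) for a centered hole. The same criterion holds for irrotational dust.

Three limitations remain. The case $\Lambda=0$ is not covered. The necessity of (1) is proved only for solutions with the Friedmann conformal boundary, since otherwise gravitational radiation can carry mass and angular momentum. Finally, general holes are constructed from some late time onward, and the continuation to early times is established only for slow rotation.
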